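\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\def\R{\mathbb{R}}
\def\HH{\mathscr{H}}
\def\supp{\operatorname{supp}}
\def\dive{\operatorname{div}}
\def\curl{\operatorname{curl}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Taylor's conjecture in arbitrary domains]{Taylor's conjecture on magnetic helicity conservation in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Taylor's conjecture for 3D MHD in open sets with no assumption on the boundary or the topology, and we allow field lines to cross the wall. Magnetic helicity is conserved by weak non-resistive limits of Leray-Hopf solutions in every open set, and by weak ideal limits in every open set of finite volume. In general, the helicity lost by a weak ideal limit is exactly that gained by limits of translates escaping to infinity. When forces tending to zero in $L^2_tH^{-1}_x$ are admitted, we characterise the connected open sets in which no helicity can be lost; the whole space is not among them. A bound on the velocities in $L^1_tL^3_x$ excludes the loss in every open set, and for such forces the exponent $3$ is optimal.
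\end{abstract}

\maketitle

\section{Introduction}
An incompressible, electrically conducting fluid that fills an open set $\Omega\subset\R^3$ during a finite time interval $[0,T)$ is described by the equations of magnetohydrodynamics (MHD),
\begin{align}
&\partial_tu+(u\cdot\nabla)u-(b\cdot\nabla)b-\nu\Delta u+\nabla\Pi=0,\label{mhd1}\\
&\partial_tb+\curl(b\times u+\mu\curl b)=0,\\
&\dive u=\dive b=0,\qquad u(0)=u_0,\quad b(0)=b_0.
\end{align}
The unknowns are the velocity $u$, the magnetic field $b$ and the total pressure $\Pi$, and $\nu,\mu>0$ are the viscosity and the resistivity. We take the wall to be rigid and perfectly conducting:
\begin{equation}\label{bc}
u=0\quad\text{and}\quad(\curl b)\times n=0\qquad\text{on }\partial\Omega.
\end{equation}
The normal component $b\cdot n$ is then independent of time. If it vanishes, the domain is called \emph{magnetically closed}; otherwise the field is \emph{line-tied}.

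In a simply connected, magnetically closed domain, smooth solutions with $\mu=0$ conserve the \emph{magnetic helicity} $\int_\Omega\psi\cdot b\,dx$, where $\curl\psi=b$ \cite{Wol}. Taylor \cite{Tay} based his theory of plasma relaxation on the conjecture that this quantity survives at small resistivity, even in a turbulent plasma. Berger \cite{Ber} bounded its dissipation by a multiple of $\sqrt\mu$, and a mathematical formulation appears in \cite{CKS}. The conjecture does not follow from the ideal equations ($\mu=\nu=0$) alone. Their weak solutions conserve helicity if they lie in $L^3$ \cite{KL}, but need not do so in the energy space \cite{BBV} or even in $L^\infty_tL^{3,\infty}_x$ \cite{FLS}. For recent constructions of H\"older continuous solutions see \cite{EPP} and \cite{GS}.

Faraco and Lindberg \cite[Theorems 1.2 and 1.5]{FL} proved that helicity is conserved by every \emph{weak ideal limit} ($\mu_j,\nu_j\to0$) and every \emph{weak non-resistive limit} ($\mu_j\to0$, $\nu_j=\nu$) of Leray-Hopf solutions. Their domains are bounded, of class $\mathscr C^{1,1}$, of finite topology and magnetically closed. With MacTaggart and Valli they later gave the result a gauge invariant form \cite{FLMV}. To our knowledge these are the most general results available. (For helicity identities in $\R^3$ at fixed resistivity see \cite{DS}.)

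\vspace{0.3cm}
In this article we dispense with the assumptions on the boundary, the topology and $b\cdot n$, and we determine what can replace boundedness. We regard $b$ as a divergence-free field on all of $\R^3$ which is frozen in the conductor $\R^3\setminus\Omega$. In the magnetically closed case it vanishes there. A field of finite energy need not have a finite helicity, so we work with the change of helicity, written in the form of the relative helicity of \cite{BF} and \cite{FA} (see also \cite{MV}).

\begin{defin}\label{def:H}
Suppose $b,b_0\in L^2(\R^3,\R^3)$ are divergence-free and $b-b_0=\curl A$ with $A\in L^2(\R^3,\R^3)$. We set
\[\HH(b\,|\,b_0):=\int_{\R^3}A\cdot(b+b_0)\,dx.\]
A weakly continuous curve $t\mapsto b(t)$ \emph{conserves helicity} if $\HH(b(t)\,|\,b(0))$ is defined and equals zero for every $t\in[0,T)$.
\end{defin}

The value does not depend on $A$. We will see that the magnetic field of a weak limit always has a weakly continuous representative, for which $\HH(b(t)\,|\,b_0)$ is defined. Leray-Hopf solutions and their weak limits are defined in \textsection\ref{sec:LH}, following \cite{FL}.

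\begin{thm}\label{thm:simple}
Let $\Omega\subset\R^3$ be any open set.
\begin{enumerate}[(i)]
\item Every weak non-resistive limit of Leray-Hopf solutions conserves helicity.
\item Suppose that $\Omega$ has finite volume or, more generally, that
\begin{equation}\label{thin}
|\Omega\cap B(y,1)|\to0\qquad\text{as }|y|\to\infty.
\end{equation}
Then every weak ideal limit of Leray-Hopf solutions conserves helicity.
\end{enumerate}
\end{thm}

Theorem \ref{thm:simple} contains the conservation results of \cite{FL} in three dimensions (see Remark \ref{rem:FL}). It also covers line-tied fields, which were deferred there.

\vspace{0.3cm}
The proof tolerates small forces. We call a sequence of solutions \emph{admissible} if its energy and dissipation are bounded and it solves \eqref{mhd1}--\eqref{bc} up to forces $\dive S_j$ and $\curl e_j$ with $S_j,e_j\to0$ in $L^2$ (Definition \ref{def:adm}). Leray-Hopf solutions with bounded data form an admissible sequence. The exact substitute for \eqref{thin} turns out to be the following condition.

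\begin{defin}\label{def:conf}
An open set $\Omega$ is \emph{confining} if $(\curl a_j)(\cdot+y_j)\wto0$ in $L^2(\R^3)$ whenever $|y_j|\to\infty$ and $a_j\in C_c^\infty(\Omega,\R^3)$ satisfy
\begin{equation}\label{conf}
a_j=a_j'+a_j'',\qquad\sup_j\big(\|a_j'\|_{L^1}+\|\curl a_j\|_{L^2}\big)<\infty,\qquad\|a_j''\|_{L^2}\to0.
\end{equation}
\end{defin}

By the Cauchy-Schwarz inequality, \eqref{thin} implies that $\Omega$ is confining. A set that contains infinitely many disjoint balls of equal radius is not confining. Thus, among sets with a uniform interior cone condition, the confining ones are the bounded ones. Our main theorem accounts for the helicity in every open set.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^3$ be open, and let $(u,b)$ be a weak ideal or non-resistive limit of an admissible sequence $(u_j,b_j)$. After passing to a subsequence, there is an at most countable family of sequences $(y_j^k)_j$, $k\ge1$, with $|y_j^k|\to\infty$ and $|y_j^k-y_j^l|\to\infty$ for $k\ne l$, such that for every $t\in[0,T)$ the translates $b_j(\cdot+y_j^k,t)$ converge weakly in $L^2$ to a field $b^k(t)$ and
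\begin{equation}\label{sumrule}
\HH(b(t)\,|\,b_0)+\sum_{k\ge1}\HH(b^k(t)\,|\,b^k(0))=0.
\end{equation}
The series converges absolutely. Every term of \eqref{sumrule} vanishes, so that $b$ conserves helicity, in each of the following cases:
\begin{enumerate}[(a)]
\item $\Omega$ is confining;
\item $(u_j)$ is bounded in $L^1(0,T;L^3)$;
\item $\int_0^T\int_{B(y_j,1)}|b_j\times u_j|\,dx\,dt\to0$ whenever $|y_j|\to\infty$.
\end{enumerate}
\end{thm}

Case (c) applies, for instance, if no kinetic energy escapes to infinity, or if no magnetic energy does. Neither (a) nor the exponent $3$ in (b) can be improved.

\begin{thm}\label{thm:sharp}
Let $\Omega\subset\R^3$ be open and connected.
\begin{enumerate}[(i)]
\item Suppose $\Omega$ contains infinitely many disjoint balls of equal radius, and let $2\le q<3$. Then there exist a divergence-free $b_0\in C_c^\infty(\Omega,\R^3)$ with non-zero helicity and an admissible sequence of smooth solutions, all with initial data $(0,b_0)$, such that $(u_j)$ is bounded in $L^\infty(0,T;L^q)$ and the weak ideal limit satisfies $b(t)=0$ for $t\ge T/2$.
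\item If $\Omega$ is not confining, then some admissible sequence of smooth, possibly line-tied solutions has a weak ideal limit which does not conserve helicity.
\end{enumerate}
\end{thm}

\begin{cor}
A connected open set $\Omega\subset\R^3$ is confining if and only if every weak ideal limit of an admissible sequence in $\Omega$ conserves helicity.
\end{cor}

The forces in Theorem \ref{thm:sharp} tend to zero, but they are not zero. We have not been able to decide whether the series in \eqref{sumrule} can be non-zero for exactly unforced Leray-Hopf solutions in a non-confining domain such as $\R^3$. Theorem \ref{thm:sharp} shows that no argument which is stable under such forces can rule this out.

Theorems \ref{thm:simple} and \ref{thm:main} are proved in \textsection\ref{sec:proof}, and Theorem \ref{thm:sharp} in \textsection\ref{sec:sharp}. The Appendix provides, for every open set and all data, solutions to which the conservation results apply.

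\section{Background}
In this section we fix the notation and give \eqref{mhd1}--\eqref{bc} a meaning that does not rely on boundary traces.

\subsection{Assumptions on the domain}
The set $\Omega\subset\R^3$ is non-empty and open. It is assumed to be connected only in \textsection\ref{sec:sharp}. We denote by $C^\infty_{c,\sigma}(\Omega)$ the divergence-free test fields, and by $L^2_\sigma(\Omega)$ and $W^{1,2}_{0,\sigma}(\Omega)$ their closures in $L^2$ and $W^{1,2}$. Functions given on $\Omega$ are extended by zero. The norms $\|\cdot\|_p$, and spatial integrals without a specified domain, are taken over $\R^3$. We write $P$ for the Leray projector \emph{of the whole space}, that is, the Fourier multiplier $I-\xi\otimes\xi/|\xi|^2$.

\subsection{Leray-Hopf solutions and admissible sequences}\label{sec:LH}
The test fields for the induction equation carry no boundary condition:
\[\Theta:=\{\theta\in L^2(\Omega,\R^3)\colon\curl\theta\in L^2(\Omega)\cap L^\infty(\Omega)\},\]
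where the curl is taken in $\mathscr D'(\Omega)$.

\begin{defin}\label{def:weak}
Let $u_0\in L^2_\sigma(\Omega)$ and $b_0\in L^2_\sigma(\R^3)$, and let a matrix field $S$ and a vector field $e$ belong to $L^2(\Omega\times(0,T))$. Suppose $u\colon[0,T)\to L^2_\sigma(\Omega)$ and $b\colon[0,T)\to L^2_\sigma(\R^3)$ are bounded and weakly continuous, $u\in L^2(0,T;W^{1,2}_{0,\sigma}(\Omega))$, $b(t)=b_0$ a.e.\ outside $\Omega$, and $J:=\curl(b|_\Omega)\in L^2(\Omega\times(0,T))$. We call $(u,b)$ a \emph{weak solution with forces} $(S,e)$ if
\begin{align}
\int_\Omega(u(t)-u_0)\cdot\varphi&=\int_0^t\int_\Omega(u\otimes u-b\otimes b-\nu\nabla u+S):\nabla\varphi,\label{weak1}\\
\int_\Omega(b(t)-b_0)\cdot\theta&=-\int_0^t\int_\Omega(b\times u+\mu J+e)\cdot\curl\theta\label{weak2}
\end{align}
for all $t\in[0,T)$, $\varphi\in C^\infty_{c,\sigma}(\Omega)$ and $\theta\in\Theta$. It is a \emph{Leray-Hopf solution} if, moreover, $S=0$, $e=0$,
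\begin{equation}\label{dtb}
\partial_tb\in L^1(0,T;H^{-1}(\R^3)),
\end{equation}
and for every $t\in[0,T)$,
\begin{equation}\label{energy}
\|u(t)\|_2^2+\|b(t)\|_2^2+2\int_0^t(\nu\|\nabla u\|_2^2+\mu\|J\|_2^2)\le\|u_0\|_2^2+\|b_0\|_2^2.
\end{equation}
\end{defin}

\begin{rem}\label{rem:def}
In a bounded $\mathscr C^{1,1}$ domain the Helmholtz projection maps $\Theta$ into $W^{1,2}(\Omega)$ and preserves the curl. Hence the Leray-Hopf solutions of \cite[\textsection2.4]{FL}, extended by zero, are Leray-Hopf solutions in our sense. Condition \eqref{dtb} is the counterpart of the condition imposed on $\partial_tb$ there. It is automatic if $b\in L^2(0,T;L^3(\Omega))$, since then $b\times u\in L^1(0,T;L^2)$. This is the case in $\R^3$. It is also the case in bounded, magnetically closed Lipschitz domains, where tangential $L^2$ fields with divergence and curl in $L^2$ embed into $H^{1/2}\subset L^3$ \cite{Cos}. We do not know whether \eqref{dtb} is automatic in every open set; see the Appendix.
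\end{rem}

\begin{defin}\label{def:adm}
A sequence $(u_j,b_j)$ of weak solutions with parameters $\mu_j,\nu_j$, data $u_{j,0},b_{j,0}$ and forces $(S_j,e_j)$ is \emph{admissible} if each $b_j$ satisfies \eqref{dtb}, if $S_j,e_j\to0$ in $L^2(\Omega\times(0,T))$, and if for some $M$ and all $j$,
\begin{equation}\label{M}
\sup_t\big(\|u_j(t)\|_2^2+\|b_j(t)\|_2^2\big)+\int_0^T(\nu_j\|\nabla u_j\|_2^2+\mu_j\|J_j\|_2^2)\le M.
\end{equation}
Suppose also that $\mu_j\to0$, that $(u_{j,0},b_{j,0})\wto(u_0,b_0)$ in $L^2$ and that $(u_j,b_j)$ converges weakly-$*$ to $(u,b)$ in $L^\infty(0,T;L^2)$. Then $(u,b)$ is a \emph{weak ideal limit} if $\nu_j\to0$, and a \emph{weak non-resistive limit} if $\nu_j=\nu>0$ for all $j$.
\end{defin}

\section{Vector potentials and relative magnetic helicity}
We relate Definition \ref{def:H} to the usual magnetic helicity and construct the potentials used in the proofs.

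\subsection{Magnetic helicity in arbitrary domains}
Curl-free fields in $L^2(\R^3)$ are orthogonal to $L^2_\sigma(\R^3)$, so $\HH(b\,|\,b_0)$ is gauge invariant. If $b_0=\curl A_0$ with $A_0\in L^2$, then an integration by parts gives $\HH(b\,|\,b_0)=\int(A_0+A)\cdot b-\int A_0\cdot b_0$, the difference of the two helicities.

\begin{rem}\label{rem:FL}
Let $\Omega$ be bounded, $\mathscr C^{1,1}$ and magnetically closed, and let $\psi,\psi_0\in W^{1,2}(\Omega)$ be potentials of $b,b_0$ with the same tangential trace. Then $A=(\psi-\psi_0)1_\Omega$ satisfies $\curl A=b-b_0$ in $\R^3$, and
\[\int_\Omega\psi\cdot b-\int_\Omega\psi_0\cdot b_0=\int_\Omega A\cdot b+\int_\Omega\psi_0\cdot\curl A=\HH(b\,|\,b_0).\]
The potentials in \cite[Corollary 1.6]{FL} are of this kind. The formulas of \cite[Theorem 1.5]{FL} for other potentials follow by the change of gauge in \cite[Lemma 4.2]{FL}.
\end{rem}

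\subsection{Good vector potentials}
\begin{lem}\label{lem:pot}
Let $a=a'+a''$ with $a'\in L^1$, $a''\in L^2$ and $\curl a\in H^{-1}(\R^3)$. Then $\curl Pa=\curl a$ and
\[\|Pa\|_2\lesssim\|a'\|_1+\|a''\|_2+\|\curl a\|_{H^{-1}}.\]
If $\curl a\in L^2$, then $\|\nabla Pa\|_2=\|\curl a\|_2$, and for $0<\delta<1$,
\begin{equation}\label{freq}
\|\widehat{Pa}\|_{L^2(\{|\xi|<\delta\}\cup\{|\xi|>1/\delta\})}\lesssim\delta^{3/2}\|a'\|_1+\|a''\|_2+\delta\|\curl a\|_2.
\end{equation}
\end{lem}

\begin{proof}
Use $|\widehat{Pa}|\lesssim\|a'\|_1+|\widehat{a''}|$ at low frequencies, and the identity $|\xi||\widehat{Pa}|=|\widehat{\curl a}|$ for the rest.
\end{proof}

Given a weak solution, we write
\[F:=b\times u,\qquad G:=\mu J+e,\qquad a(t):=-\int_0^tF,\qquad r(t):=-\int_0^tG.\]
Testing \eqref{weak2} with elements of $C_c^\infty(\R^3)$ gives $b(t)-b_0=\curl(a+r)$ in $\R^3$. Under \eqref{M} we have
\begin{equation}\label{ar}
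\|F(t)\|_1\le M,\qquad\int_0^T\|G\|_2\,dt\le\sqrt{\mu TM}+\sqrt T\|e\|_{L^2(\Omega\times(0,T))}.
\end{equation}
Our potential is
\[A(t):=P(a(t)+r(t))\in W^{1,2}(\R^3),\qquad\curl A(t)=b(t)-b_0.\]
In particular $\HH(b(t)\,|\,b_0)$ is always defined. The potential $a+r$ is rougher than $A$, but it satisfies the boundary condition in the following sense.

\begin{lem}\label{lem:dual}
For every $t$, the pair $(a(t)+r(t),b(t)-b_0)$ lies in the closure of $\{(\alpha,\curl\alpha)\colon\alpha\in C_c^\infty(\Omega,\R^3)\}$ in $(L^1(\Omega)+L^2(\Omega))\times L^2(\Omega)$.
\end{lem}

\begin{proof}
A bounded functional on the product is a pair $(g,\theta)\in(L^\infty\cap L^2)\times L^2$. If it annihilates every $(\alpha,\curl\alpha)$, then $g=-\curl\theta$ in $\Omega$. Thus $\theta\in\Theta$, and by \eqref{weak2} the functional annihilates the given pair. The Hahn-Banach Theorem finishes the proof.
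\end{proof}

\section{The proof of Theorems \ref{thm:simple} and \ref{thm:main}}\label{sec:proof}
We prove Theorem \ref{thm:main} and deduce Theorem \ref{thm:simple} from it. The momentum equation \eqref{weak1} is not used in this section.

\subsection{An overview of the proof}
The helicity changes at the rate $-2\int(PF+G)\cdot b$. One would like to write $\int PF\cdot b=\int F\cdot b=0$. In a rough domain, however, $b$ may be no better than $L^2$ near the boundary, while $F$ is only known to lie in $L^1\cap L^{3/2}$. The gradient part of $F$ therefore cannot simply be discarded. We observe that $\dive F\in L^1$, which lets us truncate the scalar potential in the way introduced by Boccardo and Gallou\"et \cite{BG} for elliptic equations with $L^1$ data. This gives a local helicity balance (\textsection\ref{sec:balance}).

The second difficulty is that the potentials converge only locally. The $L^1$ bound on $F_j$ prevents them from spreading out, so that up to a small error they live on finitely many balls. A concentration-compactness argument in the spirit of Lions \cite{Lions} then gives \eqref{sumrule} (\textsection\ref{sec:conv}--\ref{sec:completion}).

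\subsection{The local helicity balance}\label{sec:balance}
\begin{lem}\label{lem:trunc}
Let $u\in W^{1,2}_0(\Omega,\R^3)$ and $b\in L^2_\sigma(\R^3)$ with $J=\curl(b|_\Omega)\in L^2(\Omega)$. Set $F=b\times u$ and suppose $PF\in L^2$. Then $F=PF+\nabla\phi$, where
\[\|\phi\|_2+\|PF\|_{6/5}\lesssim\|u\|_3\|b\|_2,\]
and for every $\chi\in C_c^\infty(\R^3)$,
\begin{equation}\label{trunc}
\int\chi\,PF\cdot b=\int\phi\,b\cdot\nabla\chi.
\end{equation}
\end{lem}

\begin{proof}
We have $F\in L^{6/5}\cap L^{3/2}$. By the Calder\'on-Zygmund and Sobolev inequalities, $\phi:=\Delta^{-1}\dive F$ satisfies the stated bound, and also $\phi\in L^3$ and $\nabla\phi\in L^{3/2}$. Furthermore,
\[\Delta\phi=\dive F=u\cdot J-b\cdot\curl u=:g\in L^1\qquad\text{in }\mathscr D'(\R^3).\]
Indeed, the formula for $\dive F$ holds when $u\in C_c^\infty(\Omega)$, and both of its sides are continuous in $u\in W_0^{1,2}(\Omega)$.

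Let $T_k(z):=\max(-k,\min(z,k))$, and let $\phi_\epsilon$ be a mollification of $\phi$. We test $\Delta\phi_\epsilon=g_\epsilon$ with $T_k(\phi_\epsilon)$ times a cut-off function at scale $R$. The term containing the gradient of the cut-off is $O(R^{-1}\|\phi\|_3\|\nabla\phi\|_{3/2})$, so $R\to\infty$ gives $\|\nabla T_k(\phi_\epsilon)\|_2^2\le k\|g\|_1$. Letting $\epsilon\to0$ we obtain $T_k(\phi)\in W^{1,2}(\R^3)$.

Consequently $\int b\cdot\nabla(\chi T_k(\phi))=0$. Since $b\cdot\nabla\phi=-b\cdot PF$ a.e., this reads
\[\int_{\{|\phi|<k\}}\chi\,PF\cdot b=\int T_k(\phi)\,b\cdot\nabla\chi.\]
Dominated convergence as $k\to\infty$ gives \eqref{trunc}.
\end{proof}

Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. We put $\chi_{y,R}(x):=\chi((x-y)/R)$ and
\[\HH_{y,R}(t):=\int\chi_{y,R}\,A(t)\cdot(b(t)+b_0).\]

\begin{prop}\label{prop:balance}
Let $(u,b)$ be a weak solution that satisfies \eqref{dtb} and \eqref{M}. Then for all $t\in[0,T)$, $y\in\R^3$ and $R>0$,
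\begin{gather}
\HH(b(t)\,|\,b_0)=-2\int_0^t\int_\Omega(\mu\curl b+e)\cdot b,\label{global}\\
|\HH_{y,R}(t)|\lesssim M^{1/2}\int_0^T\|G\|_2\,dt+\frac MR\int_0^T\|u\|_3\,dt,\label{local}
\end{gather}
with a constant that depends only on $\chi$.
\end{prop}

\begin{proof}
As $\curl(F+G)=-\partial_tb$, Lemma \ref{lem:pot} and \eqref{dtb} give $\partial_tA=-PF-PG\in L^1(0,T;L^2)$. In particular $PF(t)\in L^2$ for a.e.\ $t$. Also $A\in L^\infty(0,T;W^{1,2})$. Write $\eta=\chi_{y,R}$, so that $\HH_{y,R}=\int\eta A\cdot(\curl A+2b_0)$. Mollifying $A$ in time and passing to the limit, we find that $\HH_{y,R}$ is absolutely continuous, with derivative
\[\int\eta\,\partial_tA\cdot(\curl A+2b_0)+\int\partial_tA\cdot\curl(\eta A)=\int\partial_tA\cdot(2\eta b+\nabla\eta\times A).\]
By Lemma \ref{lem:trunc},
\[\HH_{y,R}(t)=-\int_0^t\!\!\int PG\cdot(2\eta b+\nabla\eta\times A)-\int_0^t\!\!\int\big(2\phi\,b\cdot\nabla\eta+PF\cdot(\nabla\eta\times A)\big).\]
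We have $\|A\|_6\lesssim\|b-b_0\|_2\lesssim M^{1/2}$, $\|\nabla\eta\|_3\lesssim1$ and $\|\nabla\eta\|_\infty\lesssim1/R$. Hence the two double integrals are bounded by the two terms in \eqref{local}. As $R\to\infty$, the second double integral tends to zero, and $\|\nabla\eta\times A\|_2\lesssim\|A\|_2/R\to0$. Since $\int PG\cdot b=\int G\cdot b$, we obtain \eqref{global}.
\end{proof}

For Leray-Hopf solutions, \eqref{global} and \eqref{ar} give Berger's bound $|\HH(b(t)\,|\,b_0)|\le2M\sqrt{\mu T}$, now in every open set.

\subsection{Convergence of the vector potentials}\label{sec:conv}
Let $(u_j,b_j)$ be as in Theorem \ref{thm:main}, with associated fields $F_j,G_j,a_j,r_j,A_j$. By \eqref{ar}, Lemma \ref{lem:pot} and \eqref{global}, uniformly in $t$,
\begin{equation}\label{bounds}
\|a_j\|_1+\|A_j\|_{W^{1,2}}\le C,\qquad\|r_j\|_2\to0,\qquad\HH(b_j(t)\,|\,b_{j,0})\to0.
\end{equation}

\begin{lem}\label{lem:conv}
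Let $y_j\in\R^3$. Along a subsequence, $b_j(\cdot+y_j,t)\wto\tilde b(t)$ in $L^2$ for every $t$, where $\tilde b$ is weakly continuous. Moreover, $A_j(\cdot+y_j,t)$ converges in $L^2_{loc}$ to a field $\tilde A(t)\in L^2$ with $\curl\tilde A(t)=\tilde b(t)-\tilde b(0)$.
\end{lem}

\begin{proof}
For $\theta\in C_c^\infty(\R^3)$, the functions $t\mapsto\int b_j(\cdot+y_j,t)\cdot\theta$ are equicontinuous by \eqref{weak2} and \eqref{M}. The first claim follows from the Arzel\`a-Ascoli Theorem. For fixed $t$, a weak limit point of $A_j(\cdot+y_j,t)$ in $W^{1,2}$ is divergence-free and has curl $\tilde b(t)-\tilde b(0)$, so it is unique. The Rellich-Kondrachov Theorem gives the second claim.
\end{proof}

The case $y_j=0$ provides the weakly continuous representative of $b$, with $b(0)=b_0$.

We now choose the translations. Give each cube $Q$ of the unit lattice the mass $\int_0^T\int_Q|F_j|$. The total mass is at most $MT$. Select cubes $Q_j^1,Q_j^2,\ldots$ successively, each of maximal mass among those not yet selected. Then every cube other than the first $N$ has mass at most $MT/N$. Let $z_j^i$ be the centre of $Q_j^i$, and let $z_j^0=0$.

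After passing to a subsequence, each difference $(z_j^i-z_j^l)_j$ is either bounded or tends to infinity. Boundedness defines an equivalence relation on the indices. We order the classes by their least elements, and let $(y_j^k)_j$, $k=0,1,\ldots$, be the sequences belonging to these least elements. Thus $y_j^0=0$. By a diagonal argument, Lemma \ref{lem:conv} holds for all $k$ along one subsequence, with limits $b^k$ and $A^k$, and $b^0=b$.

\begin{lem}\label{lem:tight}
Let $W_j(N,R):=\R^3\setminus\bigcup_{k\le N}B(y_j^k,R)$. Then for every $t$,
\[\lim_{N\to\infty}\limsup_{R\to\infty}\limsup_{j\to\infty}\|A_j(t)\|_{L^2(W_j(N,R))}=0.\]
\end{lem}

\begin{proof}
Let $0<\delta<1$. Multiply the symbol of $P$ by a function in $C_c^\infty(\R^3\setminus\{0\})$ which takes values in $[0,1]$ and equals $1$ for $\delta\le|\xi|\le1/\delta$. The resulting operator is convolution with a Schwartz kernel $K$. By \eqref{freq} and \eqref{bounds},
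\[\limsup_{j\to\infty}\|A_j(t)-K*a_j(t)\|_2\le C\delta.\]
Write $a_j(t)=a_j^1+a_j^2$, where $a_j^1$ is the restriction to $Q_j^1\cup\dots\cup Q_j^N$. These cubes stay at a bounded distance from $\{y_j^k\colon k\le N\}$. Hence $\|K*a_j^1\|_{L^2(W_j(N,R))}\to0$ as $R\to\infty$, uniformly in $j$.

The integral of $|a_j^2|$ over any lattice cube is at most $MT/N$. Therefore $\|K*a_j^2\|_\infty\le C_\delta/N$, while $\|K*a_j^2\|_1\le C_\delta$, and so $\|K*a_j^2\|_2\le C_\delta N^{-1/2}$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t$. For given $N$ and $R$, the balls $B(y_j^k,R)$, $k\le N$, are disjoint when $j$ is large. By Lemma \ref{lem:conv},
\[\int_{B(y_j^k,R)}A_j(t)\cdot(b_j(t)+b_{j,0})\to\int_{B(0,R)}A^k(t)\cdot(b^k(t)+b^k(0)).\]
The integral of $A_j(t)\cdot(b_j(t)+b_{j,0})$ over $\R^3$ tends to zero by \eqref{bounds}, and its integral over $W_j(N,R)$ is controlled by Lemma \ref{lem:tight}. Letting $j$, $R$ and $N$ tend to infinity in this order gives \eqref{sumrule}. By lower semicontinuity and the disjointness of the balls, $\sum_k\|A^k(t)\|_2^2$ and $\sum_k\|b^k(t)+b^k(0)\|_2^2$ are finite. Thus the series converges absolutely.

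In case (a), Lemma \ref{lem:dual} and \eqref{bounds} provide fields in $C_c^\infty(\Omega)$ that satisfy \eqref{conf} and whose curls differ from $b_j(t)-b_{j,0}$ by $o(1)$ in $L^2$. Hence $b^k(t)=b^k(0)$ for $k\ge1$. In case (c) the same equality follows by testing \eqref{weak2} with $\theta(\cdot-y_j^k)$, $\theta\in C_c^\infty(\R^3)$. In both cases the terms with $k\ge1$ vanish, and by \eqref{sumrule} so does the first term.

In case (b) we apply \eqref{local} with $y=y_j^k$ and let $j\to\infty$. For every $k\ge0$ we get
\[\Big|\int\chi_{0,R}\,A^k(t)\cdot(b^k(t)+b^k(0))\Big|\le\frac CR,\]
and it remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Weakly convergent data are bounded, so the sequence is admissible by \eqref{energy}. Claim (ii) follows from case (a). Claim (i) follows from case (b), since
\begin{equation}\label{L3}
\int_0^T\|u_j\|_3\,dt\lesssim\int_0^T\|u_j\|_2^{1/2}\|\nabla u_j\|_2^{1/2}\,dt\le M^{1/2}T^{3/4}\nu^{-1/4}.
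\end{equation}
\end{proof}

\section{Loss of magnetic helicity at infinity}\label{sec:sharp}
In this section $\Omega$ is connected and unbounded, and we prove Theorem \ref{thm:sharp}. The mechanism is as follows. A structure of size $r$ and unit energy can hold helicity of order $r$, and a velocity field of unit $L^q$ norm can move it at speed $r^{-3/q}$. When $q<3$, a single carrier making $1/r$ trips therefore moves a unit of helicity over the large distance $r^{1-3/q}$ in unit time. The main task is to load and unload the carrier with bounded energy.

We follow the principle of Faraco, Lindberg and Sz\'ekelyhidi \cite{FLS} of first solving the Faraday system under the constraint $E\cdot B=0$ and then lifting the solution to MHD. Our building blocks are the fields associated with maps into $S^2$, as in \cite{Whi} and \cite{KM}. The transport of Hopf charge was studied in a different context in \cite{HR}.

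Fix $q\in[2,3)$ and define $p\in[1,6/5)$ by $1/p=1/q+1/2$. Since $3/p-2>1/2$, we can fix $s\in[3,4)$ with
\begin{equation}\label{s}
s^{3/p-2}>2.
\end{equation}
Implicit constants may depend on $q$ and $s$. We write $\|\cdot\|_*:=\|\cdot\|_1+\|\cdot\|_p$.

\subsection{Reduction to the Faraday system}
We consider smooth, compactly supported fields $(B,E)$ on $\R^3\times I$, where $I$ is a compact interval, such that
\begin{equation}\label{Far}
\partial_tB+\curl E=0,\qquad\dive B=0,\qquad\supp E\subset\Omega\times I.
\end{equation}

\begin{defin}
A \emph{path} is a solution of \eqref{Far} together with a measurable field $E^\circ$ and a continuous, compactly supported function $\gamma$ such that $E^\circ\cdot B=0$, $|E^\circ|\le\gamma$, and $E^\circ=0$ outside $\Omega$. Its \emph{energy}, \emph{length} and \emph{error} are, respectively,
\[\sup_{t\in I}\|B\|_2^2,\qquad\int_I\|\gamma\|_*\,dt,\qquad\int_I\|E-E^\circ\|_2\,dt.\]
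If $E\cdot B=0$, we take $E^\circ=E$ and $\gamma=|E|$, and call the path \emph{exact}.
\end{defin}

Under a monotone change of time $t=\tau(t')$ we multiply $E,E^\circ$ by $\tau'$ and $\gamma$ by $|\tau'|$. This leaves the three quantities unchanged. Paths can therefore be reversed, made stationary near their endpoints, and concatenated.

\begin{prop}\label{prop:lift}
Suppose a sequence of paths has bounded energies and lengths, and errors tending to zero. Suppose their initial fields $B_{j,0}$ converge weakly in $L^2$ to $\beta_0$ and their final fields converge weakly to $\beta_1$. Then, along a subsequence, there is an admissible sequence of smooth solutions with data $(0,B_{j,0})$ such that $(u_j)$ is bounded in $L^\infty(0,T;L^q)$ and the weak ideal limit satisfies $b(0)=\beta_0$ and $b(t)=\beta_1$ for $t\ge T/2$.
\end{prop}

The proof uses localised plane waves, as in \cite{DLS} and \cite{FLS}. We apply them to smooth, compactly supported solutions on $\R^3\times[0,T]$ of
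\begin{equation}\label{relaxed}
\begin{gathered}
\partial_tu+\dive(u\otimes u-b\otimes b+R)=0,\qquad\partial_tb+\curl(b\times u+e)=0,\\
\dive u=\dive b=0,
\end{gathered}
\end{equation}
where the matrix field $R$ need not be symmetric.

\begin{lem}\label{lem:wave}
Let $(u,b,R,e)$ solve \eqref{relaxed}. Let $v,w$ be measurable fields on $\Omega\times(0,T)$ such that $b,v,w$ are linearly dependent at each point. Suppose $|v|\le g$ and $|w|\le h$, where $g,h\ge0$ are continuous and compactly supported. Then for every $\epsilon>0$ there is a solution $(u',b',R',e')$ of \eqref{relaxed}, equal to $(u,b,R,e)$ outside a compact subset of $\Omega\times(0,T)$, such that
\begin{gather*}
|u'-u|\le2g,\qquad|b'-b|\le2h,\qquad\sup_t\|b'-b\|_{H^{-1}}\le\epsilon,\\
\|R'-R+v\otimes v-w\otimes w\|_{L^2_{x,t}}+\|e'-e+w\times v\|_{L^2_{x,t}}\le\epsilon.
\end{gather*}
\end{lem}

\begin{proof}
Consider a small cube $Q\subset\Omega\times(0,T)$ centred at a Lebesgue point of $(v,w)$, and denote values at the centre by bars. Choose a unit vector $\xi\perp\bar b,\bar v,\bar w$ and a function $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$. For large $\lambda$ put $\vartheta=\lambda\xi\cdot(x-t\bar u)$ and
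\begin{align*}
\tilde u&=\curl\big(\sqrt2\lambda^{-1}\zeta\sin\vartheta\;\bar v\times\xi\big)=\sqrt2\zeta\cos\vartheta\;\bar v+O(|\bar v|/\lambda),\\
\tilde b&=\curl\big(\sqrt2\lambda^{-1}\zeta\sin\vartheta\;\bar w\times\xi\big)=\sqrt2\zeta\cos\vartheta\;\bar w+O(|\bar w|/\lambda).
\end{align*}
If $Q$ is small and $\lambda$ is large, then $u'=u+\tilde u$ and $b'=b+\tilde b$ satisfy the first three bounds.

The operators $\partial_t+\bar u\cdot\nabla$ and $\bar b\cdot\nabla$ annihilate $\vartheta$. They therefore map $\tilde u$ and $\tilde b$ to curls of $O(1/\lambda)$ fields, and such a curl is also the divergence of an $O(1/\lambda)$ matrix field. Next, up to $O(1/\lambda)$, the field $\zeta^2\cos2\vartheta\;c$ is a curl if the constant vector $c$ is orthogonal to $\xi$, and a gradient if $c$ is parallel to $\xi$. The rows of $\bar v\otimes\bar v-\bar w\otimes\bar w$ are of the first kind, and $\bar w\times\bar v$ is of the second. Hence there are $\tilde S,\tilde E\in C_c^\infty(Q)$ with $\partial_t\tilde u+\dive\tilde S=0$, $\partial_t\tilde b+\curl\tilde E=0$ and
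\begin{align*}
\tilde S&=\tilde u\otimes\bar u+\bar u\otimes\tilde u-\tilde b\otimes\bar b-\bar b\otimes\tilde b+\zeta^2\cos2\vartheta\,(\bar v\otimes\bar v-\bar w\otimes\bar w)+O(1/\lambda),\\
\tilde E&=\tilde b\times\bar u+\bar b\times\tilde u+\zeta^2\cos2\vartheta\;\bar w\times\bar v+O(1/\lambda).
\end{align*}
Define $R'$ and $e'$ so that the two expressions in parentheses in \eqref{relaxed} increase by $\tilde S$ and $\tilde E$. Since $2\cos^2\vartheta=1+\cos2\vartheta$, we get
\[R'-R=-\zeta^2(\bar v\otimes\bar v-\bar w\otimes\bar w),\qquad e'-e=-\zeta^2\,\bar w\times\bar v,\]
up to errors $O(\operatorname{diam}Q)+O(1/\lambda)$.

By Vitali's Covering Theorem, finitely many disjoint such cubes cover the bounded set $\{(v,w)\ne0\}$ up to arbitrarily small measure, with $(v,w)$ as close to $(\bar v,\bar w)$ in mean square on each cube as we like. We perform the construction in each cube, with $\zeta=1$ on most of it.
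\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
We omit the index $j$. Let $\epsilon>0$ bound the error, and put $k(t)=\|E-E^\circ\|_2$. Adding a fine mollification of $k/\epsilon$ to a smooth positive majorant of $\|\gamma(t)\|_*$, we obtain a smooth $m\ge\|\gamma\|_*$ with $1\le\int_Im\le C$ and $\int_Ik^2/m\le2\epsilon^2$. We use $\int m\,dt$ as the new time. After a further change of time with bounded derivative, the path is defined on $[0,T]$, is stationary for $t\ge T/2$, and satisfies
\[\sup_t\|\gamma\|_*\le C,\qquad\|E-E^\circ\|_{L^2_{x,t}}\le C\epsilon.\]

The quadruple $(0,B,B\otimes B,E)$ solves \eqref{relaxed}. Choose measurable, mutually orthogonal $v,w$ with
\[w\times v=E^\circ,\qquad|v|=\min(|E^\circ|^{1/2},|E^\circ|^{p/q}),\qquad|w|=\max(|E^\circ|^{1/2},|E^\circ|^{p/2}).\]
This is possible because $p/q+p/2=1$ and $p\ge1$. As $E^\circ\cdot B=0$, the vectors $B,v,w$ are linearly dependent. Define $g$ and $h$ by the same formulas as $|v|$ and $|w|$, with $\gamma$ in place of $|E^\circ|$. Then $g$ is bounded in $L^\infty_t(L^2\cap L^q)$, $h$ is bounded in $L^\infty_tL^2$, and $g\le h$. We apply Lemma \ref{lem:wave}. On $\Omega$, the new $e$ is close to $E-E^\circ$ and the new $R$ is close to $N:=B\otimes B+w\otimes w-v\otimes v$.

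Let $\Pi=|B|^2+|w|^2$. The columns $w_1,w_2,w_3$ of $(\Pi I-N)^{1/2}$ satisfy $\sum_iw_i\otimes w_i=\Pi I-N$ and $|w_i|\lesssim|B|+h$. We apply Lemma \ref{lem:wave} three more times, with the pairs $(0,w_i)$. This gives a solution $(u,b,R,e)$ of \eqref{relaxed} with
\[|u|\le2g,\qquad|b|\lesssim|B|+h,\qquad\sup_t\|b-B\|_{H^{-1}}\le\epsilon,\]
such that $R-\Pi I$ and $e$ are $O(\epsilon)$ in $L^2(\Omega\times(0,T))$. The fields $u$, $e$ and $b-b(0)$ have compact support in $\Omega\times[0,T]$. Thus, for any $\mu,\nu>0$, the pair $(u,b)$ is a weak solution with forces
\[\big(R-\Pi I+\nu\nabla u,\ e-\mu\curl b\big)\big|_\Omega.\]
Finally choose $\mu_j,\nu_j\le1/j$ so small that the dissipation integral in \eqref{M} is at most $1/j$, and extract a weakly-$*$ convergent subsequence.
\end{proof}

\subsection{Splitting and transport of hopfions}
We identify $(B,E)$ with the $2$-form
\[\mathcal F=B_1\,dx_2\wedge dx_3+B_2\,dx_3\wedge dx_1+B_3\,dx_1\wedge dx_2+\sum_iE_i\,dx_i\wedge dt.\]
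The equations in \eqref{Far} say that $d\mathcal F=0$, and $E\cdot B=0$ says that $\mathcal F\wedge\mathcal F=0$. Both hold for the pull-back of a closed $2$-form from a manifold of dimension at most three.

The restriction of $\omega:=dx_1\wedge dx_2+dx_3\wedge dt$ to the unit sphere $S^3$ equals $\mathsf h^*\sigma$, where $\mathsf h\colon S^3\to S^2$ is the Hopf fibration and $\sigma$ is an area form. Fix a base point in $S^2$, and consider smooth maps $f\colon\R^3\to S^2$ equal to the base point outside a compact subset of $B(0,1)$. We use the following classical facts (see \cite{BT} and \cite{Whi}). Such maps are classified, up to smooth homotopy within this class, by the Hopf invariant $\pi_3(S^2)\cong\mathbb Z$. The invariant is additive under juxtaposition, and composition with a self-map of $S^2$ of degree $d$ multiplies it by $d^2$. It is a non-zero constant multiple of the helicity of $f^*\sigma$.

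Fix $f$ with Hopf invariant $\pm1$; the sign is specified in the proof of Lemma \ref{lem:approx}. Given $\Phi,r>0$, $x_0\in\R^3$ and $O\in SO(3)$, we call the pull-back of $\Phi f^*\sigma$ under $x\mapsto O(x-x_0)/r$ a \emph{hopfion} with \emph{flux} $\Phi$, \emph{ball} $B(x_0,r)$ and \emph{axis} $O^Te_3$. Its amplitude is $\lesssim\Phi r^{-2}$ and its energy is a constant times $\Phi^2/r$. We always require that $r\le1$ and that the closed ball lies in $\Omega$.

\begin{lem}\label{lem:split}
There is a smooth solution of the equations in \eqref{Far}, with $E\cdot B=0$ and support in $B(0,1)\times I$, that leads from $f^*\sigma$ to the sum of four hopfions with flux $1/2$, radius $1/s$, axis $e_3$ and centres $(\pm2/5,\pm2/5,0)$.
\end{lem}

\begin{proof}
As $s\ge3$, the four closed balls are disjoint and lie in $B(0,1)$. Let $g\colon S^2\to S^2$ be smooth, have degree $2$ and fix the base point. Then $\frac12g^*\sigma-\sigma=d\alpha$ for a $1$-form $\alpha$. Pull back the form $\sigma+d(t\alpha)$ from $S^2\times[0,1]$ by $(x,t)\mapsto(f(x),t)$. The result vanishes where $df=0$, and it leads from $f^*\sigma$ to $\frac12(g\circ f)^*\sigma$.

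The Hopf invariant of $g\circ f$ is four times that of $f$. Hence there is a smooth homotopy $H$ from $g\circ f$ to the map made of four rescaled copies of $f$. We continue with $\frac12H^*\sigma$.
\end{proof}

A \emph{jump} is the instantaneous removal or insertion of a hopfion in whose ball the rest of the field vanishes. A \emph{broken path} is a finite succession of paths and jumps. Jumps contribute nothing to its length or error.

\begin{lem}\label{lem:dismantle}
Given a hopfion with flux $\Phi$ and radius $r$, and an integer $m\ge0$, there is a broken path from the hopfion to zero, supported in its ball, with
\[\text{energy}\lesssim\Phi^2/r,\qquad\text{length}\lesssim\Phi r^{3/p-1},\qquad\text{error}=0,\]
uniformly in $m$. Its jumps are $4^m$ removals of hopfions with flux $2^{-m}\Phi$ and radius $s^{-m}r$. At each jump, the remaining field vanishes in the cylinder obtained by sliding the removed ball along its axis.
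\end{lem}

\begin{proof}
If $m=0$, remove the hopfion. Otherwise split it by a rescaled copy of Lemma \ref{lem:split}, and apply the construction for $m-1$ to the four pieces, \emph{one after another}. At any time there are at most four hopfions of each generation $k$, and at most one of all of them is being split. The energy is therefore $\lesssim\Phi^2r^{-1}\sum_k(s/4)^k$.

By scaling, a splitting in generation $k$ has length $\lesssim2^{-k}\Phi(s^{-k}r)^{3/p-1}$, and there are $4^k$ such splittings. Both series converge, since $s<4$ and \eqref{s} holds. At a jump, the balls present are disjoint and have their centres in one plane orthogonal to their common axis. This gives the last claim.
\end{proof}

We refer to this broken path as \emph{dismantling} and to its reversal as \emph{assembling}. The next lemma merges a removal and an insertion into a path.

\begin{lem}\label{lem:transport}
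Let $D_1,D_2$ be balls with disjoint closures in $\Omega$, and let $c_1,c_2,K>0$. For $i=1,2$ let $\beta_i$ be a hopfion with flux $2^{-m}$ and radius $c_is^{-m}$ whose ball lies in $D_i$. Let $\bar B\in C^\infty_{c,\sigma}(\R^3)$ satisfy $|\bar B|\le K$ outside $D_1\cup D_2$ and vanish in the intersection of $D_i$ with the axial cylinder of $\beta_i$, $i=1,2$. Then for large $m$ there is a path from $\bar B+\beta_1$ to $\bar B+\beta_2$ whose length and error are $o(4^{-m})$ and along which $\|B-\bar B\|_2=o(1)$. These bounds depend only on $\Omega,D_i,c_i$ and $K$.
\end{lem}

\begin{proof}
Fix a slightly larger concentric sphere around each $D_i$. The set $\Omega\setminus(\overline{D_1}\cup\overline{D_2})$ is connected. Hence points of the two spheres can be joined by smooth curves of uniformly bounded length within a fixed compact subset of it.

We slide $\beta_1$ along its axis until its centre is on the first sphere. We then follow such a curve, adjusting the radius and the rotation on the way, and slide along the axis of $\beta_2$ into place. This takes unit time. The velocity field $v$ of these similarities is bounded on the moving ball, uniformly in $m$, and $|\bar B|\le K$ on that ball.

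Let $\beta(t)$ be the moving hopfion. The space-time pull-back of $2^{-m}f^*\sigma$ is $(\beta,\beta\times v)$, so $B=\bar B+\beta$ and $E=\beta\times v$ solve \eqref{Far}. Let $E^\circ=B\times v$ on the moving ball and $E^\circ=0$ elsewhere. As $\gamma$ we take a bump function of height $C2^{-m}s^{2m}$ on the doubled ball. The length is $O(2^{-m}s^{(2-3/p)m})$, which is $o(4^{-m})$ by \eqref{s}. The error is $O(s^{-3m/2})$, and $s^{3/2}>4$. Finally $\|\beta\|_2^2=O((s/4)^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Choose balls $D_0,D_1,\ldots$ of equal radius $r\le1$ with disjoint closures in $\Omega$. Their centres tend to infinity. Let $b_0$ be a hopfion with flux $1$ and ball $D_0$.

Given $j\ge1$, we dismantle $b_0$ into $4^m$ pieces and assemble a translate of $b_0$ in $D_j$ from $4^m$ pieces. We run the two processes alternately, each up to its next jump, and replace each pair of jumps by the path of Lemma \ref{lem:transport}. For $m=m(j)$ large, the $4^m$ transports have total length and error at most $1/j$. We obtain paths with bounded energies and lengths that start at $b_0$ and whose final fields tend weakly to zero. Now apply Proposition \ref{prop:lift}.
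\end{proof}

\subsection{General non-confining domains}
From now on $q=2$, $p=1$ and $s=3$. A non-confining domain need not contain large balls near infinity, so we must be able to feed helicity into an arbitrary field. The constants in the next lemma do not depend on $\Omega$ or on the fields.

\begin{lem}\label{lem:approx}
Let $(B,E)$ solve \eqref{Far} with $I=[0,1]$. Let $U\subset\Omega$ be open, and suppose that
\begin{equation}\label{mean}
\int_UE\cdot B\,dx=0\qquad\text{for all }t\in[0,1].
\end{equation}
Let $\gamma\ge0$ be continuous and compactly supported, with $|E|\le\gamma$ on $U\times[0,1]$. Then for every $\epsilon>0$ there is a path whose endpoints lie within $\epsilon$ of $B(0)$ and $B(1)$ in $L^2$, and which has
\begin{gather*}
\text{energy}\lesssim1+\sup_t\|B\|_2^2,\qquad\text{length}\lesssim1+\|\gamma\|_{L^1_{x,t}},\\
\text{error}\le\epsilon+\int_0^1\|E\|_{L^2(\R^3\setminus U)}\,dt.
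\end{gather*}
\end{lem}

\begin{proof}
We first concentrate $E\cdot B$ into jumps, and then cancel the jumps against each other.

\emph{Step 1: a model.} Write $X=(x,t)$. On a neighbourhood of the cylinder $Z=\{|x|\le1/4,\ |t|\le1/4\}$, let $H(X)=f(4x)$ for $t<0$, and let $H$ be the base point for $t\ge0$. This map is smooth near $\partial Z$, and its restriction to $\partial Z\cong S^3$ has Hopf invariant $\pm1$. We choose the sign in the definition of $f$ so that this restriction is homotopic to $\mathsf h(X/|X|)$. Then $H$ extends to the unit ball, smoothly apart from its jump inside $Z$, with $H=\mathsf h(X/|X|)$ for $|X|\ge1/2$.

Given $0<\delta<1$, choose a smooth function $\rho$ with $0\le\rho'\le2$, $\rho=1$ on $[0,1]$ and $\rho(z)=z$ for $z\ge1+\delta$. Define
\[\omega_\delta:=H^*\sigma\quad\text{for }|X|\le1,\qquad\omega_\delta:=\big(\rho(|X|)X/|X|\big)^*\omega\quad\text{for }|X|\ge1/2.\]
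The two definitions agree on the overlap. The form $\omega_\delta$ is smooth and closed, except that at $t=0$ a hopfion with flux $1$ and radius $1/4$ is removed. It is bounded uniformly in $\delta$, equals $\omega$ for $|X|\ge1+\delta$, and satisfies $\omega_\delta\wedge\omega_\delta=0$ for $|X|\le1$.

\emph{Step 2: a broken path.} Let $\mathcal G$ be the bounded open set of points in $U\times(0,1)$ where $E\cdot B\ne0$. Let $(x_0,t_0)\in\mathcal G$, and let $\bar B,\bar E$ be the values of the fields there. Put
\[\kappa=\bar E\cdot\bar B/|\bar B|^2,\qquad v=\bar E\times\bar B/|\bar B|^2,\]
so that $\bar E=\bar B\times v+\kappa\bar B$. Choose $O\in SO(3)$ with $O\bar B=|\bar B|e_3$. For $\ell>0$ let $\Phi=|\bar B|\ell^2$ and
\[L(x,t)=\ell^{-1}\big(O(x-x_0-(t-t_0)v),\ \kappa(t-t_0)\big).\]
The operation $\Phi L^*$ sends a pair $(\hat B,\hat E)$ to the pair
\[B'=|\bar B|O^T\hat B,\qquad E'=B'\times v+\kappa|\bar B|O^T\hat E.\]
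Therefore $\Phi L^*\omega=(\bar B,\bar E)$, and the two components of $\Phi L^*\omega_\delta$ are $\lesssim|\bar B|$ and $\lesssim|\bar E|$, respectively. Let $\mathcal E(z)=L^{-1}\{|X|\le z\}$. With $c=\pi^2/2$ we have $|\mathcal E(1)|=c\ell^4/|\kappa|$, and so
\begin{equation}\label{ell}
(\bar E\cdot\bar B)\,|\mathcal E(1)|=c\operatorname{sgn}(\kappa)\,\Phi^2,\qquad c\,\Phi\ell^2\le|\bar E|\,|\mathcal E(1)|.
\end{equation}

Choose a compact $\mathcal K\subset\mathcal G$ with $|\mathcal G\setminus\mathcal K|<\delta$. The ellipsoids centred in $\mathcal K$ for which $\Phi$ is a negative power of $2$ have bounded eccentricity. By Vitali's Covering Theorem, finitely many disjoint ellipsoids $\mathcal E_i(1+2\delta)\subset\mathcal G$, with centres $X_i$, cover $\mathcal K$ up to measure $\delta$. We may take them as small as we like. In particular, we require that their diameters are less than $\delta$, that $\Phi_i^2/\ell_i=|B(X_i)|^2\ell_i^3\le1$, and that $|B|$, $|E|$ and $E\cdot B$ vary by a factor of at most $1+\delta$ on each. Note that $|\mathcal G\setminus\bigcup_i\mathcal E_i(1)|=O(\delta)$.

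Let $\mathcal F$ be the form $(B,E)$. By the Poincar\'e Lemma, $\mathcal F-\mathcal F(X_i)=d\alpha_i$ on $\mathcal E_i(1+2\delta)$ with $|\alpha_i|\le C_{\mathcal K}\ell_i^2$. Take cut-off functions $\chi_i$ supported in $\mathcal E_i(1+2\delta)$ and equal to $1$ on $\mathcal E_i(1+\delta)$, so that $|d(\chi_i\alpha_i)|\le C_{\mathcal K}\ell_i/\delta$. Define
\[(B',E'):=\mathcal F-\sum_id(\chi_i\alpha_i)+\sum_i\Phi_iL_i^*(\omega_\delta-\omega).\]
This equals $\Phi_iL_i^*\omega_\delta$ on $\mathcal E_i(1+\delta)$ and $(B,E)$ outside $\mathcal G$. If the ellipsoids are small enough, then $|B'|\lesssim|B|$ and $|E'|\lesssim|E|$ everywhere.

Let $E^\circ=E'$ at those points of $U\times[0,1]$ where $E'\cdot B'=0$, and $E^\circ=0$ elsewhere; a multiple of $\gamma$ is a majorant. We have obtained a broken path from $B(0)$ to $B(1)$ that satisfies the required bounds on energy and length. Its error is at most $\int_0^1\|E\|_{L^2(\R^3\setminus U)}\,dt+O(\delta^{1/2})$.

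The $i$th jump involves a hopfion with flux $\Phi_i$ and radius $\ell_i/4$. It is a removal if $\kappa_i>0$ and an insertion if $\kappa_i<0$. We number the jumps chronologically, breaking ties arbitrarily. By \eqref{ell},
\begin{equation}\label{sums}
\begin{gathered}
\sum_i\Phi_i^2\le V:=\int_{\mathcal G}|E\cdot B|,\qquad\sum_i\Phi_i\ell_i^2\le\|\gamma\|_{L^1_{x,t}},\\
\max_n\Big|\sum_{i\le n}\operatorname{sgn}(\kappa_i)\Phi_i^2\Big|=O(\delta).
\end{gathered}
\end{equation}
For the last estimate, let $t_n$ be the time of the $n$th jump. The partial sum differs by $O(\delta)$ from $c^{-1}\int_{\mathcal G\cap\{t<t_n\}}E\cdot B$, which vanishes by \eqref{mean}. The constants in these $O(\cdot)$ terms depend only on $(B,E)$.

\emph{Step 3: cancellation of the jumps.} As $\Omega$ is unbounded, it contains a closed ball $\overline{D_*}$ on which $B$ and $E$ vanish at all times. We take its radius $\Phi_*$ to be a negative power of $2$ with $V\Phi_*\le1$ and $\Phi_*\ll\epsilon^2$. We then fix $\delta$ so small that the maximum in \eqref{sums} is at most $\Phi_*^2/4$ and the term $O(\delta^{1/2})$ is at most $\epsilon/2$. Finally, let $m$ be large and $N=4^m\Phi_*^2$.

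Replace each jump by a dismantling or an assembling with pieces of flux $2^{-m}$, keeping the rest of the field fixed meanwhile. By Lemma \ref{lem:dismantle} and \eqref{sums}, this adds $\lesssim1$ to the energy and $\lesssim\|\gamma\|_{L^1_{x,t}}$ to the length. There are now at most $4^mV$ jumps, and the number of insertions minus the number of removals stays in $[-N/4,N/4]$ throughout.

We use a hopfion with flux $\Phi_*$ and ball $D_*$ as a store. Dismantle it into $N$ pieces of flux $2^{-m}$. Let $B^l$ be the field after $l$ removals, and let $\lambda_l$ be the length of the passage from $B^{l-1}$ to $B^l$. The energy of the store is $\lesssim\Phi_*$, and $\sum_l\lambda_l\lesssim\Phi_*^3$.

Start with the store in a state $B^{l_0}$, $N/4\le l_0\le3N/4$. Whenever our broken path calls for an insertion, halt it, advance the store from its current state $B^l$ to $B^{l+1}$, and merge the removal from the store with the insertion by Lemma \ref{lem:transport}. For a removal use the reverse procedure, which takes the store from $B^l$ to $B^{l-1}$. The index $l$ stays in $[0,N]$. Lemma \ref{lem:transport} is applied to $D_*$ and the ball of one of the finitely many jumps of Step 2. Outside these two balls the field is bounded independently of $m$. Hence the total length and error of the transports tend to zero as $m\to\infty$.

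It remains to bound the length spent in the store, which may run through the same passage many times. The passage used at a given jump has index $l_0$ plus a number independent of $l_0$. Averaged over $l_0$, the total length spent in the store is therefore at most
\[4^mV\cdot\frac2N\sum_l\lambda_l\lesssim V\Phi_*\le1.\]
We choose an $l_0$ for which it does not exceed the average. The resulting path has no jumps, and its endpoints differ from $B(0)$ and $B(1)$ by $O(\Phi_*^{1/2})$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
A non-confining set is unbounded. Take sequences $a_j$ and $y_j$ that violate Definition \ref{def:conf}. Along a subsequence, $\curl a_j$ converges weakly, and there is $\psi\in C_c^\infty(\R^3,\R^3)$ such that the fields $w_j=(\curl\psi)(\cdot-y_j)$ satisfy $|\int a_j\cdot w_j|\ge1$.

Replace $(a_j,w_j)$ by $(a_k-a_j,w_k)$, where $k>j$ is so large that $a_j$ and $w_k$ have disjoint supports. Then \eqref{conf} and the lower bound persist, and now $\curl a_j\wto0$. Changing the sign of $w_j$ if necessary, we get
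\[\Big|\int a_j\cdot(2w_j+\curl a_j)\Big|\ge2.\]
The integrals $\int a_j\cdot w_j$ and $\int a_j\cdot\curl a_j$ are bounded by Lemma \ref{lem:pot}, because $a_j$ may be replaced by $Pa_j$ in them.

Fix a ball $D\Subset\Omega$ and $\alpha\in C_c^\infty(D,\R^3)$ with $\int\alpha\cdot\curl\alpha=1$, for instance a cut-off function times $(\sin x_3,\cos x_3,0)$. By density we may assume that $a_j',a_j''\in C_c^\infty(\Omega)$. Moving a fixed cut-off of $a_j''$ to $a_j'$, we may also assume that $a_j''=0$ in $D$. Let $U_j=D\cup\{|a_j''|<|a_j'|\}$. Then
\begin{equation}\label{U}
|a_j|\le2|a_j'|\quad\text{in }U_j,\qquad|a_j|\le2|a_j''|\quad\text{outside }U_j.
\end{equation}
Define
\[h_j(t)=\int_{U_j}a_j\cdot(2tw_j+t^2\curl a_j),\qquad m_j=\int\alpha\cdot\curl a_j.\]
The polynomials $h_j$ have bounded coefficients, $\liminf_j|h_j(1)|\ge2$, and $m_j\to0$. Choose $\Lambda>0$ with $\Lambda^2\ge1+\sup_j\max_{[0,1]}|h_j|$, and set
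\begin{gather*}
\lambda_j(t)=-m_jt+\big(\Lambda^2+m_j^2t^2-h_j(t)\big)^{1/2},\\
B_j=w_j+\curl(ta_j+\lambda_j\alpha),\qquad E_j=-a_j-\lambda_j'\alpha.
\end{gather*}
The functions $\lambda_j$ are bounded in $C^1([0,1])$, and $(B_j,E_j)$ solves \eqref{Far}. For large $j$ we have $w_j=0$ in $D$, and then
\[-2\int_{U_j}E_j\cdot B_j=\frac d{dt}\big(h_j+2m_jt\lambda_j+\lambda_j^2\big)=\frac d{dt}\Lambda^2=0.\]

We apply Lemma \ref{lem:approx} with $\gamma=2|a_j'|+|\lambda_j'||\alpha|$ and $\epsilon=1/j$. By \eqref{U} and \eqref{conf}, the resulting paths have bounded energies and lengths, and their errors tend to zero. Along a subsequence, their endpoints converge weakly to $\Lambda\curl\alpha$ and $\lambda\curl\alpha$, where $|\lambda^2-\Lambda^2|\ge2$. Proposition \ref{prop:lift} now gives a weak ideal limit with $\HH(b(t)\,|\,b_0)=\lambda^2-\Lambda^2\ne0$ for $t\ge T/2$.
\end{proof}

\begin{rem}
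In Theorem \ref{thm:sharp}(ii) the unforced energy inequality \eqref{energy} can be arranged as well. Before choosing $\mu_j$ and $\nu_j$, add $\rho_j(t)\curl W_j$ to both $u_j$ and $b_j$. Here $W_j\in C_c^\infty(\Omega)$ is supported away from both fields, $\|\curl W_j\|_2=1$, and $2\rho_j^2=C-t-\|u_j\|_2^2-\|b_j\|_2^2$ with a large constant $C$. The nonlinear terms do not change. If $\|W_j\|_2$ tends to zero fast enough, the forces still tend to zero and the weak limit is the same. The energy now equals $C-t$, so \eqref{energy} holds once $\mu_j$ and $\nu_j$ are small.
\end{rem}

\appendix
\section{The existence of solutions in arbitrary open sets}
In the domains listed in Remark \ref{rem:def}, the solutions constructed below are Leray-Hopf solutions. In a general open set we do not know whether they satisfy \eqref{dtb}. They do satisfy the consequence of \eqref{dtb} that the proofs need.

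\begin{thm}\label{thm:exist}
Let $\Omega\subset\R^3$ be open, $\mu,\nu>0$, $u_0\in L^2_\sigma(\Omega)$ and $b_0\in L^2_\sigma(\R^3)$, and put $M=2(\|u_0\|_2^2+\|b_0\|_2^2)$. There is an unforced weak solution that satisfies \eqref{energy} and, for all $t,y,R$,
\begin{equation}\label{local2}
|\HH_{y,R}(t)|\lesssim M\sqrt{\mu T}+M^{3/2}T^{3/4}\nu^{-1/4}R^{-1}.
\end{equation}
Theorem \ref{thm:simple}, formula \eqref{sumrule} and cases (a) and (c) of Theorem \ref{thm:main} hold for weak limits of such solutions.
\end{thm}

\begin{proof}
Let $Y$ be the space of fields in $L^2(\Omega)$ that are divergence-free in $\Omega$, with no boundary condition, and let $X=\{\theta\in Y\colon\curl\theta\in L^2(\Omega)\}$. The orthogonal complement of $Y$ is the closure of $\nabla C_c^\infty(\Omega)$, so the projection onto $Y$ preserves the curl. Hence $X$ is dense in $Y$, and it suffices to test \eqref{weak2} with elements of $X$. Moreover, $X$ embeds into $W^{1,2}_{loc}(\Omega)$.

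Choose increasing finite-dimensional subspaces $X_k\subset X$ with dense union. Choose also increasing finite-dimensional subspaces $V_n\subset C^\infty_{c,\sigma}(\Omega)$ such that each $\varphi\in C^\infty_{c,\sigma}(\Omega)$ is a $C^1$ limit of elements of $\bigcup_nV_n$ supported in a common compact subset of $\Omega$. We solve \eqref{weak1}--\eqref{weak2} with $S=0$ and $e=0$, with $u,\varphi\in V_n$ and $b|_\Omega,\theta\in X_k$, and with $L^2$-projected data. Since $u$ is a divergence-free test field,
\[\int_\Omega(u\otimes u):\nabla u=0,\qquad\int_\Omega(b\otimes b):\nabla u=-\int_\Omega(b\times u)\cdot\curl b.\]
Thus the energy equality holds, and the solutions exist on $[0,T]$.

We let first $k\to\infty$ and then $n\to\infty$. In both limits the pairings with fixed test fields are equicontinuous in time, so a subsequence converges weakly in $L^2$ at every time. The bounds on $\nabla u$ and $J$ then give strong convergence of $u$ in $L^2(0,T;L^2_{loc}(\R^3))$ and of $b$ in $L^2(0,T;L^2_{loc}(\Omega))$. This suffices for \eqref{weak1}, and \eqref{energy} follows by lower semicontinuity.

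In the first limit $u$ stays in $V_n$ and converges uniformly. Hence the limit $(u_n,b_n)$ satisfies \eqref{weak2} for every $\theta\in L^2(\Omega)$ with $\curl\theta\in L^2(\Omega)$. Extend $b_n$ by $b_0$ outside $\Omega$. Testing with gradients shows that $b_n(t)\in L^2_\sigma(\R^3)$. As $u_n$ is bounded, $b_n$ satisfies \eqref{dtb}. The proof of Proposition \ref{prop:balance} does not use \eqref{weak1}, so \eqref{local}, \eqref{ar} and \eqref{L3} give \eqref{local2} for $b_n$.

In the second limit let $\theta\in\Theta$. Then $u_n\times\curl\theta$ converges strongly in $L^2(\Omega\times(0,T))$, because $\curl\theta\in L^3\cap L^\infty$ and $(u_n)$ is bounded in $L^2(0,T;L^6)$. This gives \eqref{weak2}. The potentials converge in $L^2_{loc}$ as in Lemma \ref{lem:conv}, so \eqref{local2} passes to the limit.

Finally, \textsection\ref{sec:conv}--\ref{sec:completion} use \eqref{dtb} in only two places. The first is the convergence $\HH(b_j(t)\,|\,b_{j,0})\to0$, which follows from \eqref{local2} as $R\to\infty$. The second is case (b), where \eqref{local2} replaces \eqref{local} when $\nu$ is fixed.
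\end{proof}

\end{document}
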